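# A short proof of the Poonen–Stoll theorem on discriminants of valuation one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poonen and Stoll proved that the discriminant of a projective hypersurface over a discrete valuation ring has valuation 1 exactly when the hypersurface is regular and its special fibre has a single singularity, which is a rational nondegenerate double point. We give a short elementary proof, uniform in the degree, the dimension and the characteristic. One direction comes from differentiating a polynomial identity, and the other from one minor of a matrix. We then reprove their general lower bounds for the valuation and improve the one that depends on the degree.

## 1. Introduction

Fix $n\ge1$ and $d\ge2$. For a form $\varphi$ of degree $d$ in $X_0,\dots,X_n$ over a ring, let $\operatorname{Sing}(\varphi)\subset\mathbb P^n$ be the subscheme defined by $\varphi$ and its partial derivatives. Let
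$$F=\sum_{|\alpha|=d}a_\alpha X^\alpha$$
be the generic form, over $A=\mathbb Z[a_\alpha]$. The *discriminant* is the prime element $\Delta\in A$, unique up to sign, such that for every form $\varphi$ over a field,
$$\Delta(\varphi)=0\iff \operatorname{Sing}(\varphi)\neq\emptyset. \tag{D}$$
This is the definition used in [PS, §2]. The existence of $\Delta$ is classical; see [De, Propositions 12 and 14] or [Sa, §2].

Throughout, $R$ is an arbitrary discrete valuation ring, with valuation $v$, uniformizer $\pi$ and residue field $k$. Let $f\in R[X_0,\dots,X_n]$ be a form of degree $d$, and put
$$H=\operatorname{Proj}R[X]/(f),\qquad Z=\operatorname{Sing}(f)\subset\mathbb P^n_R .$$
Thus $Z_k=(H_k)_{\rm sing}$. A $k$-point of $Z_k$ is a *nondegenerate double point* of $H_k$ if the partial derivatives of an affine equation of $H_k$ generate the maximal ideal at that point. Equivalently, the Hessian matrix of the affine equation is invertible there.

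**Theorem 1.** *The following are equivalent.*

*(i) $v(\Delta(f))=1$.*

*(ii) $H$ is regular, and $(H_k)_{\rm sing}$ consists of a single nondegenerate double point in $H(k)$.*

*(iii) $Z\cong\operatorname{Spec}k$ as an $R$-scheme.*

### Previous results

The equivalence (i)⇔(ii) is the main theorem of Poonen and Stoll [PS, Theorem 1.1], and condition (iii) appears in their proof. Theirs is the only proof in this generality that I know. It uses:

- a Bertini-type description of the general singular hypersurface in each characteristic;
- Zariski's main theorem, to identify the normalization of an open part of $\{\Delta=0\}$;
- the structure of quadratic forms over $R$, when $d=2$;
- Saito's theorem that $\pm\Delta$ is a square modulo 4 for odd $n$ [Sa, Theorem 4.2], when $\operatorname{char}k=2$.

Poonen and Stoll also prove three lower bounds [PS, Theorem 1.2]. The valuation $v(\Delta(f))$ is at least $\#Z_k$ if $Z_k$ is finite. It is always at least $\dim Z_k+1$. It is at least $\lfloor (d-1)/2\rfloor$ if $\dim Z_k\geq1$, and their proof of this uses the Greenberg functor. Earlier, Eriksson [Er] expressed $v(\Delta(f))$ through a localized Chern class when the generic fibre is smooth.

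### What is new

The main contribution is the proof of Theorem 1 in §2. It uses none of the four ingredients above, and nothing about $\Delta$ beyond its definition. It has no case distinctions and does not extend or complete $R$.

Section 3, which is not needed for Theorem 1, proves the following.

**Theorem 2.**

*(a) If $Z_k$ is finite, then $v(\Delta(f))=\operatorname{length}_R\Gamma(Z,\mathcal O_Z)$, where both sides may be infinite. In particular, $v(\Delta(f))\ge\dim_k\Gamma(Z_k,\mathcal O_{Z_k})\ge\#Z_k$.*

*(b) If $\dim Z_k=s\ge0$, then $v(\Delta(f))\ge s+1$.*

*(c) If $\dim Z_k=s\ge0$, then $v(\Delta(f))\ge (d-1)^s$.*

This contains all of [PS, Theorem 1.2]. Part (a) is essentially the isolated-singularity case of Eriksson's formula, so I do not claim its statement as new. Part (c) appears to be new, and it improves $\lfloor(d-1)/2\rfloor$ to $(d-1)^s$. In [PS, §11] the bound $d-1$ is obtained when $Z_k$ contains a line. That section also gives a sharper bound for plane curves, which we do not reprove.

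## 2. Proof of Theorem 1

We write formulas in the chart $X_0\ne0$, with $x_i=X_i/X_0$ and $x_0=1$. The same formulas hold in the other standard charts. Put
$$G=F(1,x_1,\dots,x_n),\qquad G_i=\frac{\partial G}{\partial x_i},\qquad G_{ij}=\frac{\partial^2G}{\partial x_i\partial x_j},\qquad J=(G,G_1,\dots,G_n)\subset A[x].$$
Let $g,g_i,g_{ij}\in R[x]$ and $I=(g,g_1,\dots,g_n)$ be their specializations at $f$. By Euler's relation, $J$ defines $\operatorname{Sing}(F)$ in this chart and $I$ defines $Z$. Let $\varepsilon_0,\dots,\varepsilon_n$ be the standard basis of $\mathbb Z^{n+1}$.

The following lemma generalizes the identity $b^2-4ac=-4a(ax^2+bx+c)+(2ax+b)^2$.

**Lemma.** *There is $U\in A[x]$ such that*
$$\Delta\equiv UG\pmod{J^2} \tag{1}$$
*and, for every $\alpha$,*
$$\partial\Delta/\partial a_\alpha\equiv Ux^\alpha\pmod J. \tag{2}$$

*Proof.* The equations $G_1=\dots=G_n=G=0$ simply eliminate the coefficients of $x_1,\dots,x_n$ and $1$ in $G$. So $A[x]/J$ is a polynomial ring over $\mathbb Z$ in $x$ and the remaining coefficients. In particular, $J$ is prime. Over the fraction field of $A[x]/J$, the form $F$ is singular at $(1:x_1:\dots:x_n)$. Hence $\Delta\in J$ by (D), say
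$$\Delta=UG+\sum_{i=1}^n V_iG_i .$$

Since $\Delta$ does not involve $x$, applying $\partial/\partial x_j$ gives
$$\sum_{i=1}^n V_iG_{ij}\equiv0\pmod J\qquad(j=1,\dots,n).$$
We have $\det(G_{ij})\notin J$. Indeed, specializing $G$ to $x_1^2+\dots+x_n^2$ and then $x$ to $0$ gives a homomorphism $A[x]\to\mathbb Z$ that kills $J$ and sends this determinant to $2^n$. As $J$ is prime, all the $V_i$ lie in $J$. This proves (1).

To get (2), apply $\partial/\partial a_\alpha$ to (1). This derivation maps $J^2$ into $J$ and sends $G$ to $x^\alpha$. ∎

### (i) ⇒ (iii)

Let $u\in R[x]$ and $\delta_\alpha\in R$ be the specializations of $U$ and $\partial\Delta/\partial a_\alpha$ at $f$. Since $\Delta(f)$ is a uniformizer, (1) gives
$$\pi\in uI+I^2$$
in each chart. In particular $\pi\in I$, so $Z=Z_k$. This scheme is nonempty by (D).

The function $u$ is invertible modulo $I$. Otherwise some maximal ideal $M$ of $R[x]$ contains $u$ and $I$, and then $\pi\in M^2$. This is impossible, because $R[x]_M$ has embedding dimension $n+1$, while its quotient by $\pi$, a local ring of $k[x]$, has embedding dimension $n$.

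By (2), $\delta_{d\varepsilon_i}\equiv ux_i^d\pmod I$. So $X_i$ is nonzero at a given point of $Z$ if and only if $\delta_{d\varepsilon_i}\in R^\times$. This condition depends on neither the point nor the chart. Hence $Z$ lies in a single chart, say $X_0\neq0$, and $\delta_{d\varepsilon_0}\in R^\times$. In that chart (2) gives $u\equiv\delta_{d\varepsilon_0}$ and
$$x_i\equiv \delta_{(d-1)\varepsilon_0+\varepsilon_i}\big/\delta_{d\varepsilon_0}\pmod I\qquad(i=1,\dots,n).$$
The right side lies in $R$. So the nonzero ring $R[x]/I$ is a quotient of $R/\pi R=k$, and therefore equals $k$. ∎

### (iii) ⇒ (i)

Let $C=R[X]/(f,\partial f/\partial X_0,\dots,\partial f/\partial X_n)$. Since $\operatorname{Proj}C=Z\cong\operatorname{Spec}k$, the graded piece $C_m$ is isomorphic to $k$ for large $m$.

(To check this standard fact, say $X_0\neq0$ on $Z$. The maps $X_0\colon C_m\to C_{m+1}$ are eventually surjective, hence eventually bijective since the $C_m$ are noetherian. Their direct limit is $R[x]/I=k$.)

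Fix such an $m$. For a form $\varphi$, let $\Phi(\varphi)$ be the matrix whose columns are the coefficient vectors of all degree $m$ monomial multiples of $\varphi$ and of its partial derivatives. Its number of rows, $N$, is the number of monomials of degree $m$. We have $\operatorname{coker}\Phi(f)=C_m\cong R/\pi R$. By the theory of elementary divisors, some $N\times N$ minor $\mu\in A$ of $\Phi(F)$ therefore satisfies $v(\mu(f))=1$.

If $\varphi$ is a singular form over a field, then the columns of $\Phi(\varphi)$ are forms with a common zero. They cannot span all forms of degree $m$, so $\mu(\varphi)=0$. Apply this to the image of $F$ over $\operatorname{Frac}(A/(\Delta))$, which is singular by (D). It follows that $\Delta$ divides $\mu$ in $A$, so $v(\Delta(f))\le1$. Since $Z_k\neq\emptyset$, (D) gives $v(\Delta(f))\ge1$. ∎

### (ii) ⇔ (iii)

Under either condition, $Z_k$ is supported at a single $k$-point $Q$. Choose a chart containing $Q$, and translate the coordinates so that $Q$ corresponds to $M=(\pi,x_1,\dots,x_n)$. Since $Z$ is proper over $R$, all its points specialize to $Q$. Thus $Z=\operatorname{Spec}(R[x]/I)_M$.

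By Nakayama's lemma, (iii) holds if and only if $g,g_1,\dots,g_n$ span $M/M^2$. This $k$-vector space has basis $\pi,x_1,\dots,x_n$. Since $g(0)$ and all $g_i(0)$ lie in $\pi R$, we have
$$g\equiv g(0),\qquad g_i\equiv g_i(0)+\sum_j g_{ij}(0)\,x_j\pmod{M^2}.$$
So (iii) holds if and only if the matrix $(g_{ij}(0))$ is invertible modulo $\pi$ and $g\notin M^2$. These two conditions say that $Q$ is a nondegenerate double point and that $H$ is regular at $Q$.

Finally, if (iii) holds, then $H\setminus\{Q\}=H\setminus Z$ is smooth over $R$, so $H$ is regular everywhere. ∎

This completes the proof of Theorem 1.

**Remark.** If $\operatorname{char}k=2$ and $n$ is odd, the Hessian modulo $\pi$ is alternating of odd size, hence singular. The theorem then says that $v(\Delta(f))$ is never 1. This case needs no separate argument because the Lemma is proved over $\mathbb Z$, where $2^n\ne0$, and is specialized only afterwards.

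**Sources of the ideas.** Congruence (2) is an integral form of the classical fact that the gradient of the discriminant recovers the singular point [GKZ, Chapter 1]. See [De] and [BJ] for treatments of the discriminant by universal identities. The use of the minors of $\Phi$ goes back to the elimination theory of Cayley and Macaulay. The local computation for (ii)⇔(iii) is essentially the one in [PS, §10].

## 3. Proof of Theorem 2

### Part (a)

We use Teissier's idea of describing a discriminant as the determinant of a presentation matrix [Te]. If $Z_k=\emptyset$, both sides are zero, so assume $Z_k\ne\emptyset$. Let $\mathfrak p$ be the kernel of the map $A\to R\to k$ given by $f$. Then $S=A_{\mathfrak p}$ is a regular local ring in which $\Delta$ is a prime element.

Consider $\operatorname{Sing}(F)\subset\mathbb P^n_S$. Its closed fibre is finite, since it becomes $Z_k$ after a field extension. Some hypersurface of $\mathbb P^n_S$ misses this fibre, and by properness it misses all of $\operatorname{Sing}(F)$. So $\operatorname{Sing}(F)$ is affine and proper over $S$. It is therefore $\operatorname{Spec}B$ for a finite $S$-algebra $B$.

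The local ring of $B$ at a maximal ideal is the quotient of a local ring $S[x]_{\mathfrak n}$, of dimension $\dim S+n$, by the $n+1$ generators of $J$. So it has dimension at least $\dim S-1$. It is also regular, being a localization of the polynomial ring $A[x]/J$. Hence $\operatorname{depth}_SB\ge\dim S-1$.

The Auslander–Buchsbaum formula $\operatorname{pd}_SB+\operatorname{depth}_SB=\dim S$ [Ma, §19] gives $\operatorname{pd}_SB\le1$. Since $\Delta B=0$, there is an exact sequence
$$0\to S^r\xrightarrow{\ \Psi\ }S^r\to B\to0 .$$
The zero set of $\det\Psi$ is the support of $B$, which by (D) is the zero set of $\Delta$. As $S$ is factorial, $\det\Psi$ is a unit times $\Delta^\nu$ for some $\nu\ge1$.

Now take any homomorphism from $S$ to a discrete valuation ring $(R',v')$, and let $f'$ be the image of $F$. The coordinate ring of $\operatorname{Sing}(f')$ is $B\otimes_SR'$, the cokernel of $\Psi$ over $R'$. By elementary divisors, its length is $\nu\cdot v'(\Delta(f'))$.

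For $R'=A_{(\Delta)}$ and $f'=F$ we have $v'(\Delta(f'))=1$, so the length is 1 by Theorem 1. Thus $\nu=1$. Taking $R'=R$ proves (a). ∎

### Reductions for (b) and (c)

There is a discrete valuation ring containing $R$, with uniformizer $\pi$ and residue field an algebraic closure of $k$ [Ma, Theorem 29.1]. So we may assume that $k$ is algebraically closed. We may also change coordinates by any $\gamma\in\mathrm{GL}_{n+1}(R)$, because $\Delta(f\circ\gamma)=(\det\gamma)^{d(d-1)^n}\Delta(f)$ [De, Proposition 11].

### Part (b)

As in [PS, §9], choose $s+1$ linearly independent points of $Z_k$, and move them to the first $s+1$ coordinate points.

Setting $x=0$ in (1) for the chart $X_i\neq0$ shows that $\Delta$ lies in the monomial ideal
$$(a_{d\varepsilon_i})+(a_{(d-1)\varepsilon_i+\varepsilon_j}:j\neq i)^2 .$$
Define a weight $w_i$ on the variables by $w_i(a_{d\varepsilon_i})=1$, by $w_i(a_{(d-1)\varepsilon_i+\varepsilon_j})=\frac12$ for $j\ne i$, and by $w_i=0$ otherwise. Every monomial of $\Delta$ then has $w_i$-weight at least 1. So it has weight at least $s+1$ for $w=w_0+\dots+w_s$.

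Each variable has $w(a_\alpha)\le1$. Indeed, distinct $w_i$ and $w_j$ are both nonzero on $a_\alpha$ only when $d=2$ and $\alpha=\varepsilon_i+\varepsilon_j$. Moreover, if $w(a_\alpha)>0$, then $\pi$ divides the coefficient $a_\alpha(f)$, because $H_k$ is singular at the chosen points. Hence $v(a_\alpha(f))\ge w(a_\alpha)$ for all $\alpha$. Every monomial of $\Delta$ therefore has valuation at least $s+1$ at $f$. ∎

### Part (c)

Following [PS, §9], we move $f$ in a pencil to reach a form with finitely many singular points. We take a cone as the other member of the pencil. The Gauss valuation replaces their semicontinuity argument with the Greenberg functor.

Let $Y$ be an $s$-dimensional component of $Z_k$, with its reduced structure. Choose coordinates so that $P=(1:0:\dots:0)$ is a smooth point of $Y$. Choose a form $h\in R[X_1,\dots,X_n]$ of degree $d$ whose reduction $\bar h$ defines a smooth hypersurface in $\mathbb P^{n-1}_k$. For $n=1$, take $h=X_1^d$. Then $\operatorname{Sing}(\bar h)\subset\mathbb P^n_k$ is supported at $P$.

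Let $R'=R[t]_{(\pi)}$. This is a discrete valuation ring with residue field $k(t)$. Its valuation $v'$ sends a polynomial in $t$ to the least valuation of its coefficients. Put $f'=f+th$. Since $\Delta(f)$ is the constant coefficient of $\Delta(f')\in R[t]$,
$$v(\Delta(f))\ge v'(\Delta(f')).$$

The projective family $\operatorname{Sing}(\lambda\bar f+\bar h)$ has a finite fibre at $\lambda=0$, so its generic fibre is finite. Taking $\lambda=1/t$, we see that part (a) applies to $f'$. Let $O=R'[x]_{(\pi,x_1,\dots,x_n)}$, and let $I'\subset O$ be generated by $f'(1,x)$ and its $n$ partial derivatives. By (a), it suffices to prove
$$\operatorname{length}(O/I')\ge(d-1)^s,$$
and we may assume that this length is finite.

The ring $O$ is regular of dimension $n+1$, and $Y_{k(t)}$ is regular of dimension $s$ at $P$. So $O$ has a regular system of parameters $y_0,\dots,y_{n-s},z_1,\dots,z_s$ such that $(y)$ is the ideal of $Y_{k(t)}$. The polynomial $f(1,x)$ and its partial derivatives lie in $(y)$. The polynomial $h(1,x)$ and its partial derivatives lie in the $(d-1)$-st power of the maximal ideal. Therefore
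$$I'\subset\mathfrak q:=(y)+(z)^{d-1}.$$
The ideal $\mathfrak q$ is integral over $\mathfrak q_0=(y,z_1^{d-1},\dots,z_s^{d-1})$, since the $(d-1)$-st power of any monomial of degree $d-1$ in $z$ lies in $\mathfrak q_0^{\,d-1}$.

We use three standard properties of the Hilbert–Samuel multiplicity $e$ of ideals of finite colength in a regular local ring [Ma, §14 and Theorem 17.11]. It reverses inclusions, it is unchanged by integral extension of ideals, and it equals the colength for an ideal generated by a system of parameters. Both $I'$ and $\mathfrak q_0$ are generated by systems of parameters, so
$$\operatorname{length}(O/I')=e(I')\ge e(\mathfrak q)=e(\mathfrak q_0)=\operatorname{length}(O/\mathfrak q_0)=(d-1)^s .$$
This proves (c). ∎
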